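\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sec}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
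\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\src}{\mathsf s}
\newcommand{\rng}{\mathsf r}
\newcommand{\unit}{\mathsf e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Canonical nefness in families of foliations]
{\bfseries Canonical nefness in families of foliations with elementary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF_t$ be a family of foliations, with locally free tangent sheaf, on a
smooth projective family. We show that nefness of $K_{\FF_t}$ does not depend
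on $t$, provided that no nonzero isotropy vector has nilpotent transverse linear
part. This covers, in every dimension, regular foliations, log canonical
foliations by curves, and foliations of corank one with simple singularities.
The singularities are allowed to change in the family. The result extends
theorems of Brunella on foliated surfaces and of Wi\'sniewski on projective
manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\pi\colon X\to B$ be a smooth projective morphism onto a smooth connected
complex algebraic curve, and suppose that the fibers $X_t$ carry foliations
$\FF_t$ varying algebraically with $t$. A foliation is minimal, in the sense of
Mori theory, when its canonical bundle $K_{\FF_t}=\det\FF_t^*$ is nef. We ask
whether \emph{minimality survives deformation and specialization}.

For the foliation with a single leaf this is a classical question, which Campana
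and Peternell raised for K\"ahler families \cite[Problem~3.14]{CP99}. Its
foliated form may be stated as follows.

\medskip
\noindent\emph{Problem. Assume that the $\FF_t$ have mild singularities and that
$K_{\FF_t}$ is nef for one value of $t$. Is it nef for all values?}
\medskip

Brunella \cite{Bru01} treated foliated surfaces. As far as we know, the problem
has been open in higher dimension, even for foliations without singularities. We
solve it for the following class.

Let $M$ be a complex manifold and $\FF\subset T_M$ a locally free subsheaf closed
under the Lie bracket. We do not require it to be saturated. Denote by
$a\colon\FF\to T_M$ the inclusion, viewed as a map of vector bundles, and put
\[
 \fg_x=\ker a_x,\qquad N_x=\coker a_x\qquad(x\in M).
\]
A local section $v$ of $\FF$ with value $\xi\in\fg_x$ is a vector field vanishing
at $x$. Its linear part $\eta\mapsto[\eta,v](x)$ induces an endomorphism $L_\xi$
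of $N_x$, which depends only on $\xi$.

\begin{definition}[Elementary foliation]\label{def:elementary}
We call $\FF$ an \emph{elementary foliation} if $L_\xi$ is not nilpotent for any
$x\in M$ and any nonzero $\xi\in\fg_x$. A \emph{family of elementary foliations}
is a locally free subsheaf $\FF\subset T_{X/B}$, closed under the bracket, such
that each $\FF_t=\FF|_{X_t}$ is an elementary foliation on $X_t$.
\end{definition}

In rank one this is the usual notion of an elementary singular point of a vector
field.

\begin{theorem}\label{thm:main}
Let $\FF$ be a family of elementary foliations on $X\to B$, and let $A$ be a
$\Q$-divisor on $X$ that is nef on every fiber, for instance $A=0$. If
$K_{\FF_t}+A_t$ is nef for one $t\in B$, then it is nef for all $t\in B$.
\end{theorem}

Thus the nef threshold of $K_{\FF_t}$ with respect to a relatively ample divisor
is constant. By joining points with curves, one may replace $B$ by any connected
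variety.

\begin{corollary}\label{cor:classes}
Let $\FF\subset T_{X/B}$ be locally free and closed under the bracket, with
$\FF_t$ a saturated subsheaf of $T_{X_t}$ for each $t$. The conclusion of
Theorem~\ref{thm:main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] the $\FF_t$ are regular, of any rank;
\item[(b)] the $\FF_t$ have rank one and log canonical singularities;
\item[(c)] the $\FF_t$ have corank one and simple singularities.
\end{enumerate}
\end{corollary}

Wi\'sniewski's theorem on nef values \cite{Wi91,Wi98} is the case $\FF=T_{X/B}$.
For families of foliated surfaces with reduced singularities, Brunella
\cite{Bru01} proved that the Zariski decomposition of $K_{\FF_t}$ extends over the
family and that the Kodaira dimension is constant. Cascini--Floris \cite{CF18}
went on to prove invariance of the large plurigenera. In higher dimension,
rational curves on which $K_\FF$ is negative have been constructed by
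Bogomolov--McQuillan \cite{BM16} in rank one, by Spicer \cite{Sp20} in corank one
on threefolds, and by Cascini--Spicer \cite{CS26} for corank one foliations with
local first integrals. These are results about a single foliation.

Theorem~\ref{thm:main} places no condition on the dimension, the rank or the
algebraicity of the leaves, and it does not assume equisingularity. Some
hypothesis on the singularities is needed. Appendix~\ref{app:examples} shows that
the statement is false for arbitrary foliations by curves, and also for arbitrary
log canonical foliations of higher rank.

\medskip
\noindent\textbf{Ideas of the proof of Theorem~\ref{thm:main}.}
If the theorem fails, there is a class $\alpha=K_\FF+A+\tau H$ that is ample on
the general fiber, and nef but not ample on a fiber $X_0$. When $\FF=T_{X/B}$,
hard Lefschetz rules this out. The strategy is Wi\'sniewski's, and we use it in
the form given by Li--Liu--Rao \cite{LLR26} and Chen--Rao--Wang \cite{CRW26}. For a
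foliation, the curves killed by $\alpha$ may be $K_X$-positive, so that the
argument does not apply to $X$ itself. Three steps replace it.

\medskip
\noindent\textbf{(1) Rational curves in the deepest stratum.}
We filter $X_0$ by the dimension of the leaves and take the smallest closed
stratum $Y$ on which $\alpha$ is not ample. An inequality for jets along the
leaves, proved with Frobenius powers, shows that $Y$ contains a rational curve of
$\alpha$-degree zero. We then study those of least degree.

\medskip
\noindent\textbf{(2) Curves that reach a smaller leaf.}
Such a curve is tangent to the foliation, and its tangent vector lifts to $\FF$
with one logarithmic pole. The obstruction to deforming it across the leaves is
computed by the first cohomology of the affine line, which vanishes. A general
curve of this kind therefore moves into the nearby fibers.

\medskip
\noindent\textbf{(3) Curves that stay in one leaf.}
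The normal bundle of the leaf along such a curve determines an isotropy vector
with integral eigenvalues. We show that it generates a formal $\C^*$-action, and
that the formal fixed loci fit together into a smooth projective family $P\to B$,
finite over $X$. In $P$ the curve has negative canonical degree, and hard
Lefschetz can be applied to $P$.

\medskip
\noindent\emph{Organization.}
Section~\ref{sec:prelim} collects local facts and quoted results, and
Section~\ref{sec:lefschetz} contains the Lefschetz argument.
Sections~\ref{sec:curves}, \ref{sec:lifts} and \ref{sec:fixed} supply the tools
for the three steps above. They are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

In this section $\FF$ is an elementary foliation of rank $r$ on a smooth variety
$M$. A family of elementary foliations is also an elementary foliation on the
total space, since passing from $X_t$ to $X$ only adds an eigenvalue $0$ to
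$L_\xi$.

\subsection{Leaves and isotropy}
Let $x\in M$ and $\rho=\operatorname{rank}a_x$. By the splitting theorem for
singular foliations \cite{AS09,LLR24}, an analytic neighborhood of $x$ is a
product $O\times S$ of polydiscs, with $\dim O=\rho$, on which $\FF$ is freely
generated by the coordinate fields of $O$ and by vector fields
$v_1,\dots,v_{r-\rho}$ on $S$ that vanish at the origin. We call this a
\emph{product chart} at $x$, and write $\FF_S$ for the module generated by the
$v_i$. Then $N_x=T_0S$, and $\fg_x=\FF_S/\fm\FF_S$ is a Lie algebra.

A closed subset is \emph{invariant} if the local flows of $\FF$ preserve it. This
holds for the algebraic sets
\[
 M^{\le\rho}=\{x\in M:\operatorname{rank}a_x\le\rho\}
\]
and for their irreducible components. Let
\[
 \Iso(\FF)=\{(x,\xi):x\in M,\ \xi\in\fg_x\},
\]
a reduced closed subscheme of the total space of $\FF$.

\begin{lemma}\label{lem:isotropy}
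\begin{enumerate}
\item[(a)] Each Lie algebra $\fg_x$ is abelian.
\item[(b)] The functions $\tr_j(x,\xi)=\tr L_\xi^j$ are regular on $\Iso(\FF)$.
Together with the projection, $\tr_1,\dots,\tr_{\dim M}$ define a finite morphism
$\Iso(\FF)\to M\times\C^{\dim M}$.
\item[(c)] If $g\colon C\to M$ is a morphism from a smooth projective curve, then
$\KK_g=\ker(g^*\FF\to g^*T_M)$ has no subbundle of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\xi\mapsto-L_\xi$ is a representation in which no nonzero element
acts nilpotently. Hence $\fg_x$ has no nonzero semisimple subalgebra, so it is
solvable. By Lie's theorem its derived algebra acts nilpotently, and therefore
vanishes.

(b) Extend $\xi$ to a section $v$ with constant coefficients in a local frame. The
operator $\eta\mapsto[\eta,v](x)$ acts on $T_xM$ and on the fiber $\FF(x)$ by
matrices that are regular in $(x,\xi)$. It commutes with $a_x$ and kills $\fg_x$.
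Thus $\tr_j$ is the difference of the traces of the $j$th powers of these two
matrices. The $\tr_j$ are homogeneous in $\xi$, and their only common zeros lie on
the zero section. This gives finiteness.

(c) The fibers of the subbundle $\KK_g$ lie in $\Iso(\FF)$. If $E\subset\KK_g$
were semistable of positive degree, then $H^0(\operatorname{Sym}^jE^*)=0$ for all
$j>0$. All the $\tr_j$ would vanish on $E$, contrary to
Definition~\ref{def:elementary}.
\end{proof}

\subsection{The graph of the foliation}
The next lemma describes the local groupoid of $\FF$; compare \cite{De01,BM16}.

\begin{lemma}\label{lem:graph}
There are a complex manifold $G$, a submersion $\src\colon G\to M$ with a section
$\unit$, a holomorphic map $\rng\colon G\to M$ with
$\rng\circ\unit=\mathrm{id}$, and an isomorphism $\ker d\src\simeq\rng^*\FF$ that
identifies $d\rng$ with $a$.
\end{lemma}

\begin{proof}
For a local frame $v_1,\dots,v_r$ and small $u\in\C^r$, put
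\[
 \src(x,u)=x,\qquad\rng(x,u)=\exp(u_1v_1)\circ\dots\circ\exp(u_rv_r)(x).
\]
The flows preserve $\FF$. Hence $d\rng$ lifts to a map
$\ker d\src\to\rng^*\FF$, which is invertible near $u=0$. Each section $v$ of
$\FF$ then defines a vector field $\tilde v$ tangent to the fibers of $\src$.
Given a second frame $(v_i')$, the map
\[
 (x,u)\longmapsto\exp(u_1\tilde v_1')\circ\dots\circ\exp(u_r\tilde v_r')(x,0)
\]
identifies the two models near $u=0$ and commutes with $\src,\rng,\unit$. Over the
dense open set where $a_x$ is injective, $(\src,\rng)$ is an immersion near $u=0$.
So this identification is unique and respects the isomorphisms with $\rng^*\FF$.
The local models therefore glue to a neighborhood of $\unit(M)$.
\end{proof}

We use $G$ only near $\unit(M)$. There $\rng(\gamma)$ lies on the local leaf
through $\src(\gamma)$. In particular $\rng(\src^{-1}Y)\subset Y$ for invariant
$Y$, and $\pr_S\circ\rng=\pr_S\circ\src$ in a product chart.

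\subsection{External results on base loci and rational curves}
We quote three results.

\begin{theorem}[{Nakamaye, Birkar \cite{Bi17}}]\label{ext:null}
Let $\alpha$ be a nef $\R$-divisor on a projective variety. Its augmented base
locus is the union of the positive-dimensional subvarieties $Z$ with
$\alpha^{\dim Z}\cdot Z=0$.
\end{theorem}

Each irreducible component of that locus is itself such a subvariety, for
otherwise $\alpha$ would be big on it and such subvarieties could not cover it.

\begin{theorem}[{Miyaoka, Shepherd-Barron; \cite[Corollary~2.28]{Sp20}}]
\label{ext:miyaoka}
Let $\mathcal G\subset T_Z$ be a saturated subsheaf, closed under the bracket, on a
normal projective variety of dimension $k$. Let $D_1,\dots,D_k$ be nef
$\R$-divisors with
\[
 D_1\cdots D_k=0,\qquad c_1(\mathcal G)\cdot D_2\cdots D_k>0.
\]
Then a general point of $Z$ lies on a rational curve of $D_1$-degree zero.
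\end{theorem}

\begin{theorem}[{\cite[II.1]{Ko96}, \cite[Lemma~5.1]{LLR26}}]\label{ext:hom}
For a holomorphic map $f\colon\Pp^1\to W$ to a complex manifold, not necessarily
compact, $\dim_{[f]}\Hom(\Pp^1,W)\ge\dim W+\deg f^*T_W$.
\end{theorem}

We also use bend-and-break \cite[II.5]{Ko96}: a nonconstant family of rational
curves through two fixed points of a projective variety has a reducible or
nonreduced limit.

\section{A boundary class and the Lefschetz obstruction}\label{sec:lefschetz}

The following is a form of Wi\'sniewski's theorem \cite{Wi91}. In the proof, hard
Lefschetz is transported from another fiber and compared with deformations in the
total space, as in \cite{LLR26}. The two-point incidence space is used for this
purpose in \cite[Section~4]{CRW26}.

\begin{proposition}\label{prop:lefschetz}
Let $P\to B$ be smooth and projective. Let $\alpha$ be an $\R$-divisor that is nef
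on $P_0$ and ample on all but finitely many fibers. Then no rational curve
$C\subset P_0$ satisfies both $\alpha\cdot C=0$ and $K_{P/B}\cdot C<0$.
\end{proposition}

\begin{proof}
After Stein factorization we may assume that the fibers are connected, of
dimension $d$. Suppose that such curves exist, and take one of least degree for a
fixed polarization. Its deformations in $P$ have $\alpha$-degree zero, so they stay
in $P_0$. By Theorem~\ref{ext:hom}, it belongs to an irreducible family $V$ of
rational curves on $P_0$ with
\[
 \dim V\ge(d+1)+1-3=d-1.
\]
This family is proper. Indeed, the components of a reducible or nonreduced limit
would be rational curves of smaller degree and of $\alpha$-degree zero, and one of
them would be $K_{P/B}$-negative.

Resolve $V$, let $U\to V$ be the universal $\Pp^1$-bundle, and put $W=U\times_VU$.
By bend-and-break, the evaluation map $W\to P_0\times P_0$ is generically finite.
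The image of the fundamental class is thus a nonzero class
\[
 \gamma\in H^j(P_0\times P_0,\R),\qquad j=4d-2\dim W\le2d-2.
\]
On $U$ the class $\alpha$ has degree zero along the fibers, so it comes from
$H^2(V,\R)$. Hence $\alpha\otimes1-1\otimes\alpha$ pulls back to zero on $W$, and
its product with $\gamma$ vanishes.

By Ehresmann's theorem, $\alpha$ and $-\alpha$ satisfy hard Lefschetz on
$H^*(P_0,\R)$, because they do so on a nearby fiber. The tensor product of the two
representations of $\mathfrak{sl}_2$ shows that $\alpha\otimes1-1\otimes\alpha$
satisfies hard Lefschetz on $P_0\times P_0$. It is therefore injective in degrees
below $2d$, a contradiction.
\end{proof}

\section{Rational curves in invariant subvarieties}\label{sec:curves}

We begin with an inequality for bundles of jets, which plays the part of
subadjunction. Its proof compares ordinary and Frobenius powers of ideals, as in
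the theory of $F$-thresholds \cite{MTW05}. We write $\mu_{\min}$ and $\mu_{\max}$
for the extreme Harder--Narasimhan slopes; slope conditions on the zero bundle are
vacuous.

\begin{lemma}\label{lem:jets}
Let $C$ be a smooth projective curve, and let $\RR$ be an $\OO_C$-algebra locally
isomorphic to $\OO_C[u_1,\dots,u_r]/(u)^{N+1}$, with nilradical $\fm$. Let $\fa$ be
a coherent ideal with $\fm^N\subset\fa\subset\fm$, and let $E$ be $\fa/\fm\fa$
modulo torsion. Suppose that $0\to E'\to E\to E''\to0$ is an exact sequence of
vector bundles, that $\fm^N\to E''$ is generically surjective, and that
\[
 \mu_{\min}(E')>-\delta,\qquad\mu_{\min}(E'')>-N\delta
\]
for a rational number $\delta>0$. Then $\deg(\fm/\fm^2)\ge-r\delta$.
\end{lemma}

\begin{proof}
Put $V=\fm/\fm^2$. For some $c>0$, the bundles $V,E',E''$ become ample after
twisting by $\Q$-divisors of degrees $c,\delta,N\delta$. Spread out the data and
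reduce to a general closed fiber, of characteristic $p$. Ampleness is preserved.
Tensor products of nef $\Q$-twisted bundles are nef in every characteristic
\cite{Ba71}.

Trivialize $\RR$ on two affine open sets covering $C$, and lift the transition
automorphism to power series. This presents $\RR$ as a quotient of an algebra
$\widehat\RR$ locally isomorphic to $\OO_C[[u_1,\dots,u_r]]$. We keep the names
$\fa$ and $\fm$ for their preimages, which does not change $\fa/\fm\fa$. For a power
$q$ of $p$, let
\[
 \overline\RR=\widehat\RR/(u_1^q,\dots,u_r^q).
\]
The ideal is the $q$th Frobenius power of $\fm$, so it does not depend on the
coordinates. The annihilator of $\fm$ in $\overline\RR$ is the line bundle
$(\det V)^{q-1}$, generated by $(u_1\cdots u_r)^{q-1}$.

Take $i$ maximal with $\fa^i\overline\RR\ne0$, and then $j$ maximal with
$\fm^j\fa^i\overline\RR\ne0$. Since $\fm^N\subset\fa$, we have $j<N$.
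Multiplication gives a nonzero map
\[
 V^{\otimes j}\otimes E^{\otimes i}\longrightarrow(\det V)^{q-1}.
\]
Filter $E^{\otimes i}$ by the subbundles spanned by tensors with at most $k$ factors
outside $E'$, and take the least $k$ on which this map is nonzero. We obtain a
nonzero map
\[
 V^{\otimes j}\otimes E'^{\otimes(i-k)}\otimes E''^{\otimes k}
 \longrightarrow(\det V)^{q-1}.
\]
At the generic point its image lies in $\fm^{i-k+Nk}\overline\RR$. Hence
$i-k+Nk\le r(q-1)$. Nefness of the twisted source now yields
\[
 (q-1)\deg V\ge-jc-(i-k+Nk)\delta\ge-Nc-r(q-1)\delta.
\]
Divide by $q-1$ and let $q$ tend to infinity.
\end{proof}

In the rest of this section, $\FF$ is an elementary foliation of rank $r$ on a
projective manifold $M$.

\begin{proposition}\label{prop:subadjunction}
Let $Y\subset M$ be an irreducible invariant subvariety, $L$ a line bundle on $Y$,
and $Z$ an irreducible component of the base locus of $|L|$, possibly equal to $Y$.
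Let $Z'$ be the normalization of $Z$. There is a dense open subset of $Z'$ such
that every smooth projective curve $C\subset Z'_{\mathrm{reg}}$ meeting it
satisfies
\begin{equation}\label{eq:subadjunction}
 K_\FF\cdot C\ge-r\max\{0,\ L\cdot C,\ \mu_{\max}(T_{Z'}|_C)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\fb\subset\OO_Y$ be the base ideal, and let $W$ be the subscheme defined by
its primary component along $Z$. The integral closure of $\OO_W$ in its total ring
of fractions maps onto $\OO_{Z'}$, and so does a coherent subalgebra. This gives a
finite morphism $W'\to W$, generically an isomorphism, with $W'_{\mathrm{red}}=Z'$.
Let $J$ be the nilradical of $W'$, and fix $e$ with $J^e=0$. Choose an ample line
bundle $H$ and a section $c$ of $H|_W$ that lies in the conductor of $W'\to W$ and
does not vanish identically on $Z$. Our open set is the locus where $c\ne0$ and
$\fb=I_W$.

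Let $g\colon C\to Y$ be the induced map and $\Gamma=C\times_{M,\src}G$. The section
$\unit$ embeds $C$ in $\Gamma$, with an ideal $\fm$ such that
$\fm/\fm^2=g^*\FF^*$. Since $Y$ is invariant, $\rng$ maps $\Gamma$ to $Y$. For
$N\ge1$ put $\RR=\OO_\Gamma/\fm^{N+1}$, which is algebraic by GAGA. Let $\fa$ be the
saturation of $\fb\RR+\fm^N$ in the $\OO_C$-module $\RR$. Define $E$ as in
Lemma~\ref{lem:jets}, and let $E'$ be the saturation of the image of $\fb\RR$ in
$E$. Then $\fm^N$ generates $E''=E/E'$ generically. The sections of $L$ give a
generically surjective map $H^0(L)\otimes g^*L^{-1}\to E'$, so
\begin{equation}\label{eq:first-slope}
 \mu_{\min}(E')\ge-L\cdot C.
\end{equation}

To estimate $E''$, put $\Gamma'=\Gamma\times_YW'$. The curve $C$ embeds in
$\Gamma'$; let $\fn$ be its ideal. Multiplication by $c$ maps
$\OO_{\Gamma'}\otimes H^{-1}$ to $\RR/I_W\RR$. The sheaves $\RR/\fa$ and $E''$ are
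torsion free, so we may check at a general point of $C$ that
$\fn^N\otimes H^{-1}$ goes into $\fa/I_W\RR$, and that $I_W\RR$ and
$\fn^{N+1}\otimes H^{-1}$ go to zero in $E''$. At such a point $W'=W$ and $c$ is a
unit, and the assertions are clear. We get a generically surjective map
\[
 (\fn^N/\fn^{N+1})\otimes g^*H^{-1}\longrightarrow E''.
\]

Let $V_1$ be the image of $J$ in $\fn/\fn^2$, and let $V_2$ be the quotient. The
sheaf $\fn^N/\fn^{N+1}$ has a filtration whose graded pieces are quotients of
$V_1^{\otimes j}\otimes\operatorname{Sym}^{N-j}V_2$, with $j<e$. Moreover, $V_2$ is
the conormal sheaf of $C$ in $\Gamma\times_YZ'$, so that
\[
 V_2^*=\ker\bigl(g^*\FF\oplus T_{Z'}|_C\longrightarrow g^*T_M\bigr).
\]
This is an extension of a subsheaf of $T_{Z'}|_C$ by $\KK_g$. By
Lemma~\ref{lem:isotropy}(c), its slopes are at most
$\mu=\max\{0,\mu_{\max}(T_{Z'}|_C)\}$. Consequently
\begin{equation}\label{eq:second-slope}
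 \mu_{\min}(E'')\ge-N\mu-c_0,
\end{equation}
with $c_0$ independent of $N$. For any rational $\delta>\max\{\mu,L\cdot C\}$, the
inequalities \eqref{eq:first-slope} and \eqref{eq:second-slope} allow us to apply
Lemma~\ref{lem:jets} with $N$ large. This proves \eqref{eq:subadjunction}.
\end{proof}

\begin{proposition}\label{prop:curve}
Suppose that $\alpha=K_\FF+A+\tau H$ is nef, where $A$ is a nef $\Q$-divisor, $H$ is
an ample divisor and $\tau>0$ is real. If $Y\subset M$ is an invariant closed
algebraic set on which $\alpha$ is not ample, then $Y$ contains a rational curve of
$\alpha$-degree zero.
\end{proposition}

\begin{proof}
We may take $Y$ irreducible. For a suitable small ample $\R$-divisor $H'$ and a
suitable $m>0$, the divisor $L=m(\alpha-H')|_Y$ is Cartier and its base locus is
the augmented base locus of $\alpha|_Y$. This locus is not empty. Let $Z$ be one of
its components, $k=\dim Z$, and $Z'$ the normalization. By
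Theorem~\ref{ext:null}, $k\ge1$ and $\alpha^k\cdot Z=0$.

If $k=1$, both $K_\FF$ and $L$ have negative degree on $Z'$. Then
\eqref{eq:subadjunction} forces $\deg T_{Z'}>0$, and $Z$ is the required curve.

Assume $k\ge2$, and let $\nu<k$ be the numerical dimension of $\alpha|_Z$. Regard
$\beta_j=\alpha^jH^{k-1-j}$ as a linear form on the Weil divisors of $Z'$. For
$j>\nu$ it is nonnegative on effective divisors and vanishes on $H$, so it is zero.
Since $\alpha\cdot\beta_\nu=0<H\cdot\beta_\nu$, we have
\[
 K_\FF\cdot\beta_\nu<0,\qquad L\cdot\beta_\nu<0.
\]
Take small $\varepsilon>0$ with $\tau+\varepsilon$ rational. Then
$(\alpha+\varepsilon H)^{k-1}$ is a positive multiple of
\[
 \beta(\varepsilon)=\beta_\nu+\sum_{j<\nu}c_j\varepsilon^{\nu-j}\beta_j,
\]
where the $c_j$ are positive constants. Let $\mathcal G_\varepsilon\subset T_{Z'}$
be the maximal destabilizing subsheaf for $\alpha+\varepsilon H$. The
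Harder--Narasimhan filtration restricts to that of a general complete intersection
curve of large degree \cite{Fl84}. Applying \eqref{eq:subadjunction} to such a
curve shows that the $\beta(\varepsilon)$-slope of $\mathcal G_\varepsilon$ is at
least $-K_\FF\cdot\beta(\varepsilon)/r$. This tends to a positive limit as
$\varepsilon\to0$.

A maximal destabilizing subsheaf of $T_{Z'}$ of positive slope is closed under the
bracket \cite{Mi87}. The $\beta_j$-degrees of all subsheaves of $T_{Z'}$ are
bounded above, because $T_{Z'}$ embeds in a sum of copies of a line bundle. Hence
$c_1(\mathcal G_\varepsilon)\cdot\beta_\nu>0$ for small $\varepsilon$. Now apply
Theorem~\ref{ext:miyaoka} with $D_1=\alpha$ and $D_2\cdots D_k=\beta_\nu$.
\end{proof}

\section{Logarithmic lifts and their deformations}\label{sec:lifts}

From now on $\FF$ is a family of elementary foliations of rank $r$ on $X\to B$, the
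fibers have dimension $n$, and $t$ is a local coordinate at a point $0\in B$. For
$f\colon\Pp^1\to X_0$, let $\KK$, $\II$ and $\NN$ be the kernel, image and cokernel
of $a\colon f^*\FF\to f^*T_{X_0}$. Put
$\Lambda=\Omega^1_{\Pp^1}(\infty)\simeq\OO(-1)$, and let $w=1/z$ be the coordinate
at $\infty$.

\begin{definition}
A \emph{logarithmic lift} of $f$ is a section $\varphi$ of $f^*\FF\otimes\Lambda$
with $a(\varphi)=df$. Its \emph{residue} is the value of $\varphi(w\partial_w)$ at
$\infty$, an element of $\fg_{f(\infty)}$.
\end{definition}

A local logarithmic lift defines Bott connections. Choose a local generator
$\partial$ of $\Lambda^{-1}$ and a holomorphic family $v_z$ of sections of $\FF$
such that $v_z$ has value $\varphi(\partial)$ at $f(z)$. The vector field
$\partial+v_z$ is tangent to the graph of $f$. Bracketing with it gives operators
$\nabla_\partial$ on $f^*\FF$ and $f^*T_{X_0}$ that commute with $a$.

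Any other choice of $v_z$ differs by $\sum g_iv_i$, where $(v_i)$ is a frame and the
$g_i$ vanish on the graph. The two operators then change by
\begin{equation}\label{eq:change}
 -\psi\circ a\quad\text{and}\quad-a\circ\psi,\qquad
 \psi=\sum dg_i\otimes v_i\colon f^*T_{X_0}\to f^*\FF,
\end{equation}
and every local homomorphism $\psi$ occurs. Hence $\KK$ and $\NN$ carry
well-defined connections with at most a logarithmic pole at $\infty$. If $\xi$ is
the residue of $\varphi$, the residue of the connection on $\NN$ is $-L_\xi$.

\begin{lemma}\label{lem:bott}
Suppose that $f$ has logarithmic lifts locally on $\Pp^1$. Then $\KK$ is a trivial
bundle, $f$ has a global logarithmic lift, and $\NN$ modulo torsion is a direct sum
of connections $(\OO(k_i\infty),d)$.
\end{lemma}

\begin{proof}
Two local lifts differ by a section of $\KK\otimes\Lambda$. The isotropy algebras
are abelian, so the connection on $\KK$ does not depend on the lift, and its residue
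is zero. Thus $\KK$ is trivial. It follows that $H^1(\KK\otimes\Lambda)=0$, and the
local lifts can be glued.

Horizontal sections trivialize $\NN$ on $\Aa^1$. At $\infty$, the torsion-free
quotient of $\NN$ is a lattice stable under $w\partial_w$. Such a lattice is graded
by the powers of $w$, which gives the splitting.
\end{proof}

\begin{proposition}\label{prop:deform}
If $f$ has a logarithmic lift and $H^1(\Pp^1,f^*\FF)=0$, then $f$ deforms to the
general fiber of $X\to B$.
\end{proposition}

\begin{proof}
It suffices to extend $(f,\varphi)$ to every order in $t$. Locally on $\Pp^1$, the
first-order variations of the pair form a vector bundle $\mathcal E$, with
\[
 0\longrightarrow f^*\FF\otimes\Lambda\longrightarrow\mathcal E
 \longrightarrow f^*T_{X_0}\longrightarrow0.
\]
The equation $df=a(\varphi)$ has a linearization
$D\colon\mathcal E\to f^*T_{X_0}\otimes\Lambda$. In a local frame of $\FF$ it is
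\[
 D(\dot f,\dot\varphi)=\nabla\dot f-a(\dot\varphi).
\]
Given a solution modulo $t^k$, extend the pair modulo $t^{k+1}$ on each member of an
affine cover; this is possible because $X\to B$ is smooth. The differences of these
extensions and their errors in the equation form a \v Cech cocycle of degree one
for the complex $[\mathcal E\xrightarrow{D}f^*T_{X_0}\otimes\Lambda]$, placed in
degrees $0$ and $1$. The solution extends if this cocycle is a coboundary. We show
that the complex has $\mathbb H^1=0$.

The subcomplex $[f^*\FF\otimes\Lambda\to\II\otimes\Lambda]$ is quasi-isomorphic to
$\KK\otimes\Lambda$, which has no cohomology by Lemma~\ref{lem:bott}. The quotient
is an extension of $[\NN\xrightarrow{\nabla}\NN\otimes\Lambda]$ by $\II$, and
$H^1(\II)=0$ by hypothesis. It remains to treat the de Rham complex of $\NN$.

For $(\OO(k\infty),d)$, the hypercohomology is $H^*(\Aa^1,\C)$ when $k\ge0$ and
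$H^*_c(\Aa^1,\C)$ when $k<0$. Both vanish in degree one.

The torsion of $\NN$ is supported at $\infty$ and is contained in $w^{-m}\II/\II$
for some $m$. The residue of $\nabla$ on $f^*\FF$ kills $\fg_{f(\infty)}$, so it
factors through $a_{f(\infty)}$. By \eqref{eq:change} we may choose $v_z$ so that
this residue is zero. Then $\nabla_{w\partial_w}$ acts as $-j$ on
$w^{-j}\II/w^{-j+1}\II$. It is therefore bijective on the torsion of $\NN$, which
contributes no hypercohomology.
\end{proof}

\section{The fixed variety of a rational curve in a leaf}\label{sec:fixed}

We say that $f\colon\Pp^1\to X_0$ \emph{lies in a leaf} if $a$ has constant rank
along $f$ and $df$ takes values in $\II$. Then $f$ has local holomorphic lifts, and
hence a logarithmic lift by Lemma~\ref{lem:bott}. Its residue is a holomorphic
counterpart of the monodromy elements of Crainic--Fernandes \cite{CF03}.

\begin{proposition}\label{prop:fixed}
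If $f$ lies in a leaf, there are a variety $P$, smooth over $B$, a finite morphism
$P\to X$ over $B$, and a lift $\tilde f\colon\Pp^1\to P$ of $f$ such that
\[
 \deg\tilde f^*K_{P/B}=\deg f^*K_\FF.
\]
\end{proposition}

\begin{proof}
Put $x_\infty=f(\infty)$, and let $\xi$ be the residue of a logarithmic lift
$\varphi$. Here $\NN=\bigoplus\OO(k_i\infty)$ is locally free, and $L_\xi$ acts by
$k_i$ on the fiber of the $i$th summand at $\infty$. Let $c$ be the number of
nonzero $k_i$.

Regard $\FF$ as a foliation on $X$. Let $Q\subset\Iso(\FF)$ be the reduced locus of
pairs $(x,\zeta)$ such that $L_\zeta$ and $L_\xi$ have the same nonzero eigenvalues,
with multiplicities. It is a fiber of $(\tr_1,\dots,\tr_{n+1})$, so it is finite
over $X$.

\smallskip
\emph{Step 1: the local structure of $Q$.}
Fix $(x,\zeta)\in Q$ and a product chart $O\times S$ of $X$ at $x$. Put
$v=\sum\zeta_iv_i$, and let $\sigma$ be the semisimple part of $v$ as a derivation
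of $\widehat\OO_S$. In suitable formal coordinates $(y,u_1,\dots,u_c)$,
\[
 \sigma=\sum_{j=1}^c\lambda_ju_j\partial_{u_j},
\]
where the $\lambda_j$ are the nonzero $k_i$. Set $\Phi=\widehat O\times\{u=0\}$. Its
tangent space is the preimage in $T_xX$ of the generalized kernel of $L_\zeta$. A
local coordinate on $B$ is killed by $v$, hence by $\sigma$, so $\Phi$ is smooth
over $B$.

On each space of jets of vector fields, $\ad\sigma$ is a polynomial in $\ad v$
without constant term. Since $\fg_x$ is abelian, $\ad\sigma$ maps $\widehat\FF_S$
into $\fm\widehat\FF_S$. Replacing the $v_i$ by their components of weight zero, we
obtain a basis $(v_i')$ of $\widehat\FF_S$ that commutes with $\sigma$. The function
$v_i'(u_j)$ has nonzero weight, so it belongs to the ideal $(u)$. Thus
\[
 \sum_i\zeta_i'v_i'(u_j)=\sum_lb_{jl}(y,u,\zeta')\,u_l,
\]
and the matrix $(b_{jl})$ is invertible at $(0,0,\zeta)$. The left side vanishes on
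$\Iso(\FF)$. Therefore the completion of $Q$ at $(x,\zeta)$ maps into $\Phi$.

Next, $Q\to X$ is injective near $(x,\zeta)$. If $(x',\zeta')$ and $(x',\zeta'')$
are nearby points of $Q$, then $L_{\zeta'}$ and $L_{\zeta''}$ commute and have
integral eigenvalues. The eigenvalues of $L_{\zeta'-\zeta''}$ are therefore
integers, and they are small by continuity of the $\tr_j$. So they vanish, and
$\zeta'=\zeta''$.

It follows that $\dim_{(x,\zeta)}Q\le n+1-c$. If equality holds, the image of the
germ of $Q$ has completion $\Phi$ and is smooth. A finite bijection from a reduced
germ onto a smooth germ is an isomorphism. In that case $Q$ is smooth over $B$ at
$(x,\zeta)$, with the same tangent space as $\Phi$.

\smallskip
\emph{Step 2: equality at $(x_\infty,\xi)$.}
Use the notation of Step~1 at this point. We claim that
\begin{equation}\label{eq:semisimple}
 v-\sigma\in\fm\widehat\FF_S.
\end{equation}
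We compute a holonomy in two ways, working modulo the flows of $\fm\FF_S$ as in
Androulidakis--Zambon \cite{AZ14}. In the product chart, $f(w)=(o(w),0)$ and
\[
 \varphi(w\partial_w)=w\,o'(w)\cdot\partial_o+\sum_i\psi_i(w)v_i,
 \qquad\psi_i(0)=\xi_i.
\]
This formula extends $\varphi$ to a family of sections of $\FF$. Integrate it along
a small circle $w=\varepsilon e^{2\pi\sqrt{-1}s}$, $0\le s\le1$, and call the
resulting transport $T_s$. Then $T_1=\mathrm{id}_O\times h$, where $h$ is the
time-one map of the field $2\pi\sqrt{-1}\sum\psi_i(w(s))v_i$ on $S$.

The graph of $f$ over $\Aa^1$ is affine. So $\varphi$ also extends to a section of
$\FF\otimes\Lambda$ on its whole formal neighborhood. Let $T_s'$ be the formal
transport of this extension along the same circle. Since $\Aa^1$ is simply
connected, $T_1'$ is the identity.

Both transports preserve $\FF$, and the two extensions agree on the graph. Hence
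$R_s=T_s^{-1}T_s'$ is a path of formal automorphisms of $X$ at $f(w(0))$, with
velocity in $\fm\widehat\FF$. Restrict $R_s$ to the slice through that point and
compose with $\pr_S$. This gives a path of automorphisms of $\widehat S$, from the
identity to $h^{-1}$, with velocity in $\fm\widehat\FF_S$.

Now pass to the algebraic group $\Aut(\OO_S/\fm^N)$. The fields in $\fm\FF_S$ vanish
to order two, so their images form the Lie algebra of a connected unipotent subgroup
$U$. We have just shown that $h\in U$. The image of $\FF_S$ normalizes $U$ and is
abelian modulo its Lie algebra. Since the mean value of $\psi_i$ on the circle is
$\xi_i$, we get $h\equiv\exp(2\pi\sqrt{-1}\,v)$ modulo $U$. The eigenvalues of
$\sigma$ are integers, and so
\[
 \exp\bigl(2\pi\sqrt{-1}(v-\sigma)\bigr)=\exp(2\pi\sqrt{-1}\,v)\in U.
\]
As $v-\sigma$ is nilpotent, it lies in the Lie algebra of $U$. This holds for all
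$N$, and Krull's intersection theorem gives \eqref{eq:semisimple}.

Thus $\sigma$ is a formal section of $\FF$ with value $\xi$. As a vector field it
vanishes along $\Phi$. Its eigenvalues on $T_X|_\Phi$ are constant, and it acts
trivially on $\FF|_\Phi$ because it commutes with the $v_i'$. It therefore defines a
section $\Phi\to Q$, and $\dim_{(x_\infty,\xi)}Q=n+1-c$.

\smallskip
\emph{Step 3: the degree of the lifted curve.}
Let $P$ be the irreducible component of $Q$ through $(x_\infty,\xi)$. It has
dimension $n+1-c$. By Step~1, $Q$ is smooth over $B$ at every point of $P$, so $P$
is a connected component of $Q$.

Since $\KK$ is trivial, $\xi$ extends to a global section $\xi(z)$. The functions
$\tr_j$ are constant along this section. Hence $\tilde f(z)=(f(z),\xi(z))$ lies in
$P$. By Step~1, $\tilde f^*T_{P/B}$ is an extension of $\NN^0$ by $\II$, where
$\NN^0$ is the generalized kernel of the endomorphism $L_{\xi(z)}$ of $\NN$.

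That endomorphism preserves the Harder--Narasimhan filtration and acts by a constant
matrix on each graded piece. Evaluation at $\infty$ shows that it acts by the scalar
$k$ on the piece of slope $k$. Hence $\deg\NN^0=0$, and
\[
 \deg\tilde f^*T_{P/B}=\deg\II=\deg f^*\FF.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K_\FF+A$ is nef on one fiber but not on $X_0$. Let $H$ be a relatively
ample divisor, and let $\tau>0$ be the least number for which
\[
 \alpha=K_\FF+A+\tau H
\]
is nef on $X_0$. Then $\alpha$ is not ample on $X_0$. It is ample on the fiber where
$K_\FF+A$ is nef, hence on all but finitely many fibers.

Choose $\rho$ minimal such that $\alpha$ is not ample on $Y=X_0^{\le\rho}$, and put
$Y'=X_0^{\le\rho-1}$. By Proposition~\ref{prop:curve}, $Y$ contains rational curves
of $\alpha$-degree zero. Call those of least $H$-degree \emph{minimal}. Since
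$\alpha$ is nef on $Y$, every limit of minimal curves is again a minimal curve. No
minimal curve is contained in $Y'$.

Let $f\colon\Pp^1\to Y$ be the normalization of a minimal curve. Then
\[
 \deg f^*\FF=\deg f^*(A+\tau H)>0.
\]
Let $G$ be the graph of $\FF_0$, and let $\Sec$ be the germ, at $\unit\circ f$, of
the space of sections of $\Pp^1\times_{X_0,\src}G\to\Pp^1$. Let
$\Sec_0\subset\Sec$ be the subspace of sections with unchanged value at $0$.
Theorem~\ref{ext:hom}, after removing the three parameters of $\Aut\Pp^1$, gives
\begin{equation}\label{eq:sections}
 \dim\Sec\ge r+\deg f^*\FF\ge r+1,\qquad\dim\Sec_0\ge1.
\end{equation}
For $\gamma\in\Sec$ put $f_\gamma=\rng\circ\gamma$. The point $f_\gamma(z)$ lies on
the leaf through $f(z)$, so $f_\gamma$ is again the normalization of a minimal
curve.

The map $\Sec_0\to\Hom(\Pp^1,X_0)$ is an embedding of germs. Indeed, the kernel of
its differential consists of the sections of $\KK$ vanishing at $0$, and these are
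zero by Lemma~\ref{lem:isotropy}(c).

\smallskip
\emph{Case 1: some minimal curve meets $Y'$.}
Parametrize it so that $f(\infty)\in Y'$ and $f(0)\notin Y'$. The points of $\Sec_0$
belong to
\[
 \mathcal H=\{g\in\Hom(\Pp^1,Y):g(0)=f(0),\ g(\infty)\in Y'\}.
\]
Take an irreducible curve in $\mathcal H$ through $f$. Minimal curves do not
degenerate, so after a finite base change the corresponding family extends to a
$\Pp^1$-bundle over a smooth projective curve, with a morphism to $Y$. On this ruled
surface $\alpha$ vanishes on a fiber and on the contracted section $z=0$. It is
therefore numerically trivial. The section $z=\infty$ maps to $Y'$, where $\alpha$
is ample, so it too is contracted. By bend-and-break the image curve does not move.
Hence the reduced germ of $\mathcal H$ at $f$ is the orbit
$\{z\mapsto f(\lambda z)\}$.

By \eqref{eq:sections}, $\Sec_0$ has dimension one and contains the germ of this
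orbit. Thus $df(z\partial_z)=a(u)$ for a section $u$ of $f^*\FF$ vanishing at $0$,
and $u\,dz/z$ is a logarithmic lift of $f$.

Consider evaluation at $0$, from a component of $\Sec$ of dimension at least $r+1$
to the $r$-dimensional manifold $\src^{-1}(f(0))$. Its fibers near the base point
have dimension at most one, so it is a submersion at a general point $\gamma$. The
tangent space of $\Sec$ at $\gamma$ is $H^0(f_\gamma^*\FF)$, by
Lemma~\ref{lem:graph}. Hence $f_\gamma^*\FF$ is generated by global sections at $0$,
and $H^1(f_\gamma^*\FF)=0$.

We still have $f_\gamma(\infty)\in Y'$ and $f_\gamma(0)\notin Y'$, so the preceding
argument gives a logarithmic lift of $f_\gamma$. By Proposition~\ref{prop:deform},
$f_\gamma$ deforms to the general fiber. This contradicts the ampleness of $\alpha$
there.

\smallskip
\emph{Case 2: no minimal curve meets $Y'$.}
On $Y\setminus Y'$ the image of $a$ is a vector bundle of rank $\rho$. We first show
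that $f$ lies in a leaf.

Take a product chart of $X_0$ at $f(0)$. Among the maps $g\colon\Pp^1\to Y$ with
$g(0)=f(0)$, the equality of germs $\pr_S\circ g=\pr_S\circ f$ at $0$ is a Zariski
closed condition, because each Taylor coefficient is a regular function of $g$. It
holds at all points of $\Sec_0$. By \eqref{eq:sections}, it holds on an irreducible
algebraic curve through $f$. Normalizing that curve, we get a nonconstant family
\[
 F\colon T\times\Pp^1\longrightarrow Y\setminus Y'.
\]
The derivative of $F$ along $T$ lies in $\im a$ near $T\times\{0\}$, and therefore
everywhere.

Let $\overline T$ be the smooth completion of $T$. As $T\times\{0\}$ is contracted,
the rigidity lemma shows that $F$ has a point of indeterminacy over some
$s_0\in\overline T$. On a resolution, some exceptional curve over $s_0$ is not
contracted. Its image is a rational curve in $Y$ of $\alpha$-degree zero, so it is
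minimal and accounts for the entire $H$-degree of the fiber. Hence the strict
transform of $\{s_0\}\times\Pp^1$ is contracted to a point $y$ of that minimal curve.
In particular $y\notin Y'$.

Take a product chart $O'\times S'$ at $y$. At the points of $Y$ in this chart,
$\im a=T_{O'}$. Near a general point of $\{s_0\}\times\Pp^1$, the map
$\pr_{S'}\circ F$ is thus constant in the direction of $\overline T$. It is also
constant on $\{s_0\}\times\Pp^1$, so it is locally constant. Therefore the derivative
of $F$ along $\Pp^1$ lies in $\im a$ on an open set, and hence everywhere. This
proves that $f$ lies in a leaf.

Let $P$ and $\tilde f$ be given by Proposition~\ref{prop:fixed}. Since $P\to X$ is
finite, $P$ is projective over $B$, and the pullback of $\alpha$ is nef on $P_0$ and
ample on all but finitely many fibers. Moreover,
\[
 \deg\tilde f^*\alpha=0,\qquad\deg\tilde f^*K_{P/B}=\deg f^*K_\FF<0.
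\]
This contradicts Proposition~\ref{prop:lefschetz}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In case (a) all the $\fg_x$ are zero. In case (b), log canonicity at a singular point
is equivalent to non-nilpotence of the linear part \cite[Fact~I.ii.4]{MP13}.

In case (c), the formal normal forms \cite[Definition~2.13]{Sp20} present $\FF_t$ as
the kernel of a nowhere vanishing logarithmic form along an invariant divisor
$x_1\cdots x_m=0$. So $\FF_t$ is formally a subbundle of the logarithmic tangent
bundle. A nonzero $\xi\in\fg_x$ is then a nonzero combination
$\sum\lambda_ix_i\partial_{x_i}$, and the $\lambda_i$ are eigenvalues of $L_\xi$.
\end{proof}

\appendix
\section{Two families in which nefness jumps}\label{app:examples}

Consider the $\Pp^3$-bundle over $\Pp^2$ with base coordinates $x_1,x_2,x_3$ of
bidegree $(1,0)$, and fiber coordinates $y_1,y_2,y_3$ of bidegree $(0,1)$ and $w$ of
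bidegree $(1,1)$. The equation
\[
 x_1y_1+x_2y_2+x_3y_3=tw
\]
defines a smooth projective family $X\to\Aa^1$ of $\Pp^2$-bundles over $\Pp^2$, with
$K_{X_t}=\OO(-3,-3)$. For $t\ne0$ we have $X_t\simeq\Pp^2\times\Pp^2$, and $\OO(0,1)$
is nef. On $X_0$ this bundle has degree $-1$ on the lines of the plane $\{y=0\}$.

\begin{example}[Rank one]
The vector fields $v_j=x_j\partial_{x_j}-y_j\partial_{y_j}$ are tangent to the
fibers. The twisted field $y_1v_1+y_2v_2$ vanishes along no divisor of any $X_t$, as
one sees by projecting it to $\Pp^2$. It defines foliations by curves with
$K_{\FF_t}=\OO(0,1)$, which is nef exactly when $t\ne0$. So the condition on the
singularities cannot be omitted from Corollary~\ref{cor:classes}(b).
\end{example}

\begin{example}[Log canonical singularities in corank one]
Let $\FF_t$ be the foliation given by the pencil $[y_1:y_2]$. The members of the
pencil are reduced and irreducible. For two distinct members $D,D'$ we therefore have
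\[
 K_{\FF_t}=K_{X_t}+D+D'=\OO(-3,-1).
\]
The pair $(X_t,D+D')$ is log canonical. This is clear for $t\ne0$. For $t=0$, the
action of $\mathrm{GL}_2$ reduces us to $D=\{y_1=0\}$ and $D'=\{y_2=0\}$. These are
smooth away from $D\cap D'$, which is the normal crossing surface $\{x_3y_3=0\}$, and
inversion of adjunction applies.

Let $E$ be a prime divisor over $X_t$. If $E$ maps to a point of the pencil, take for
$D$ the corresponding member and set $\epsilon(E)=0$. Otherwise take $D,D'$ general
and set $\epsilon(E)=1$. The logarithmic differential of the function with divisor
$D-D'$ has a simple pole along $E$ in the first case, and neither a zero nor a pole
in the second. Hence the discrepancies satisfy
\[
 a(E,\FF_t)=a(E;X_t,D+D')+1-\epsilon(E)\ge-\epsilon(E),
\]
and every $\FF_t$ is log canonical.

The bundle $A=\OO(3,3)$ is globally generated, while $K_{\FF_t}+A_t=\OO(0,2)$ is nef
exactly when $t\ne0$. Thus Theorem~\ref{thm:main} does not extend to all log
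canonical foliations.
\end{example}

\end{document}
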